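\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cory}[lemma]{Corollary}

\newcommand\la{\lambda}
\newcommand\sss{\mathfrak{S}}
\newcommand\bbf{\mathbb{F}}
\newcommand\bbz{\mathbb{Z}}
\newcommand\gs{\geqslant}
\newcommand\ls{\leqslant}
\newcommand\dom{\trianglerighteq}
\newcommand\kt[1]{|#1\rangle}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\PSL{\operatorname{PSL}}

\title{Simple modules of arbitrary height\\ for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in every characteristic $p$ the dimension of a simple $\sss_n$-module can be divisible by an arbitrarily larger power of $p$ than $n!$. For $p\gs7$ this happens in blocks of defect two, the smallest defect possible.
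\end{abstract}

\section{Introduction}

Let $p$ be a prime and $G$ a finite group. The degree of an ordinary irreducible character of $G$ divides $|G|$; consequently its height is at most the defect of its $p$-block. The corresponding statement about heights of simple modules in characteristic $p$ holds for $p$-soluble groups, by the Fong--Swan theorem. For a block with cyclic defect group, Dade's theory \cite{dade} shows that every simple module has height zero. On the other hand, Thackray \cite{th} found that the McLaughlin group, whose Sylow $2$-subgroups have order $2^7$, has a simple module of dimension $2^9\cdot7$ in characteristic $2$. Degrees and heights of Brauer characters remain poorly understood, and we refer to Liu, Willems and Zhang \cite{lwz} for a collection of problems about them.

Here we are concerned with two questions about the symmetric group $\sss_n$. Does the $p$-part of the dimension of a simple module always divide $n!$? Failing this, is the height of a simple module at least bounded in terms of the defect of its block? We have found no answer to either question in the literature. We prove that both answers are negative, for every prime. More precisely, Theorem \ref{main} produces simple modules of every height $h\gs1$ (or $h\gs3$, when $p=2$) in blocks of one fixed weight. This weight is $6$, $5$ or $3$ for $p=2$, $3$ or $5$ respectively, and is $2$ for all $p\gs7$.

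A block of weight $2$ in odd characteristic has defect group $C_p\times C_p$. So for $p\gs7$ the conclusion drawn from Dade's theory fails completely at the smallest non-cyclic defect group. The same is true for principal blocks: in Theorem \ref{psl} we obtain every height $h\gs2$ in simple groups whose Sylow $p$-subgroups have order $p^2$.

The method is to find a simple module whose dimension is divisible by $p$, and to place it in a family in which the decomposition numbers stay fixed while the $p$-core varies. After a known factor is removed, the dimension is a rational function of the parameter, and we show that this function has a simple $p$-adic zero. The decomposition numbers that we need are known: those for two-part partitions are due to James \cite{jbook}, and those for blocks of weight $2$ to Richards \cite{rich}. We use only a small part of the latter, which we derive directly from the canonical basis of the Fock space.

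Section \ref{backsec} collects the results that we quote. Section \ref{keysec} gives a formula for the characters of certain simple modules of weight $2$. We treat symmetric groups in Section \ref{symsec} and principal blocks in Section \ref{pslsec}. Section \ref{egsec} contains numerical examples and some remarks, and the notation is listed in Appendix \ref{app}.

\section{Background}\label{backsec}

\subsection{Heights}

We fix an algebraically closed field $\bbf$ of characteristic $p$, and write $\nu$ for the $p$-adic valuation. If $D$ is a simple $\bbf G$-module in a block of defect $d$, the \emph{height} of $D$ is the non-negative integer
\[\nu(\dim D)-\nu(|G|)+d.\]
Our reference for blocks and Brauer characters is \cite{nav}.

\subsection{Partitions and hook lengths}

Partitions are added part by part, and $\dom$ denotes the dominance order. Fix $e\gs2$. A partition is \emph{$e$-regular} if it does not have $e$ equal positive parts. The \emph{beta-set} of $\la$ is $\{\la_r-r\mid r\gs1\}$. If we repeatedly replace an element $y$ of this set by $y-e$, whenever $y-e$ is not already present, we arrive at the beta-set of the \emph{$e$-core} of $\la$; the number of steps is the \emph{weight} of $\la$. Every partition contains its $e$-core, and the $e$-cores are the partitions with no hook length divisible by $e$.

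In particular, suppose $b\ls e$, and $\la$ is a partition of $we$ with at most $b$ non-zero parts. Then $\la$ has empty $e$-core if and only if
\begin{equation}\label{ai}
\{\la_r-r\mid1\ls r\ls b\}=\{a_ie-i\mid1\ls i\ls b\}
\end{equation}
for some non-negative integers $a_i=a_i(\la)$, which necessarily have sum $w$.

For a partition $\la$ of $n$, let $H(\la)$ be the product of the hook lengths of $\la$, and define
\begin{equation}\label{hook}
g_\la(q)=q^{\sum_r(r-1)\la_r}\,\frac{(1-q)(1-q^2)\cdots(1-q^n)}{\prod_l(1-q^l)}\in\bbz[q],
\end{equation}
where $l$ runs over the hook lengths. We put $g_\la=g_\la(1)=n!/H(\la)$.

\subsection{Decomposition numbers}

Let $\mathcal{H}_n$ be an Iwahori--Hecke algebra of $\sss_n$ over $\bbf$, of quantum characteristic $e$; the group algebra $\bbf\sss_n$ is an example, with $e=p$. There is a Specht module $S^\la$ of dimension $g_\la$ for each partition $\la$ of $n$, and a simple module $D^\mu$ for each $e$-regular partition $\mu$ of $n$. We write $d_{\la\mu}=[S^\la:D^\mu]$, and $[M]$ for the class of a module in the Grothendieck group. The following facts may be found in \cite{jbook,mathas}.
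\begin{itemize}
\item We have $d_{\mu\mu}=1$. If $d_{\la\mu}\neq0$, then $\mu\dom\la$, and $\la$ and $\mu$ have the same $e$-core.
\item Blocks are labelled by $e$-cores and weights. A block of $\bbf\sss_n$ of weight $w$ has as a defect group a Sylow $p$-subgroup of $\sss_{wp}$.
\item A block of weight $1$ contains $e$ partitions $\la^1\rhd\dots\rhd\la^e$, all but the last being $e$-regular. For $\mu=\la^i$ we have $d_{\la\mu}=1$ if $\la\in\{\la^i,\la^{i+1}\}$, and $d_{\la\mu}=0$ otherwise.
\end{itemize}

We also need the row and column removal theorems of James and Donkin, and James's theorem on two-part partitions.

\begin{thm}[\cite{j3,don1,don2}]\label{removal}
Suppose $\la$ and $\mu$ are partitions of $n$, and $\mu$ is $e$-regular.
\begin{enumerate}
\item If $\la_1=\mu_1$, then $d_{\la\mu}$ is unchanged when the first parts of $\la$ and $\mu$ are deleted.
\item If $\la_r=\mu_r$ for all $r>b$, and $0\ls k\ls\min\{\la_b,\mu_b\}$, then $d_{\la\mu}$ is unchanged when $\la$ and $\mu$ are replaced by $(\la_1-k,\dots,\la_b-k)$ and $(\mu_1-k,\dots,\mu_b-k)$.
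\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 24.15]{jbook}}]\label{twopart}
Suppose $l\ls m\ls n/2$ and $(n-l,l)$ is $p$-regular. For $\bbf\sss_n$, the multiplicity $[S^{(n-m,m)}:D^{(n-l,l)}]$ is $1$ if $m-l$ is obtained from $n-2l+1$, written in base $p$, by changing the leading digit and any set of the other digits to zero. Otherwise it is $0$.
\end{thm}

\subsection{The Fock space}

The Fock space has a $\mathbb{Q}(v)$-basis $\{\kt\la\}$ indexed by all partitions. The node in row $r$ and column $c$ has \emph{residue} $c-r$ modulo $e$. For each residue $i$ there is an operator $f_i$, with
\[f_i\kt\la=\sum_{\mathfrak{n}}v^{N(\mathfrak{n})}\kt{\la\cup\mathfrak{n}}.\]
Here $\mathfrak{n}$ runs over the addable nodes of residue $i$, and $N(\mathfrak{n})$ counts the addable nodes of residue $i$ in earlier rows, less the removable ones.

The subspace generated from $\kt\varnothing$ by the $f_i$ has a bar involution, which inverts $v$ and commutes with each $f_i$. For $e$-regular $\mu$, the \emph{canonical basis vector} $G(\mu)$ is the unique bar-invariant vector in this subspace for which $G(\mu)-\kt\mu$ has all its coefficients in $v\bbz[v]$. In a block of weight $1$ we have $G(\la^i)=\kt{\la^i}+v\kt{\la^{i+1}}$.

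Ariki \cite{ari} proved the conjecture of Lascoux, Leclerc and Thibon \cite{llt} that the coefficients of $G(\mu)$, at $v=1$, are the decomposition numbers of the complex Hecke algebra of quantum characteristic $e$. We use this in the following standard way.

\begin{lemma}\label{induce}
Suppose $\sigma$ and $\mu$ are $e$-regular, $\sigma$ has weight $1$, and
\[f_iG(\sigma)=\kt\mu+\sum_{\la\lhd\mu}m_\la(v)\kt\la\]
with each $m_\la(v)\in v\bbz[v]$. Then $d_{\la\mu}=m_\la(1)$ for all $\la\lhd\mu$.
\end{lemma}

\begin{proof}
The vector $f_iG(\sigma)$ is bar-invariant, so it equals $G(\mu)$. The decomposition matrix over $\bbf$ is obtained from the complex one by multiplying by a unitriangular adjustment matrix with non-negative entries \cite[Chapter 6]{mathas}. Hence $d_{\la\mu}\gs m_\la(1)$.

At $v=1$, the vector $f_iG(\sigma)$ records the Specht factors of the module obtained from the projective cover of $D^\sigma$ by $i$-induction. This module is projective. Since $\mu$ labels its most dominant Specht factor, it has the projective cover of $D^\mu$ as a summand. Hence $d_{\la\mu}\ls m_\la(1)$.
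\end{proof}

\subsection{Hensel's lemma}

\begin{lemma}\label{hensel}
Suppose $F\in\bbz_p[[x]]$, with $F(0)\in p\bbz_p$ and $F'(0)$ a unit. Then there is $x_0\in p\bbz_p$ such that $\nu(F(x))=\nu(x-x_0)$ for all $x\in p\bbz_p$. In particular, $\nu(x_0)=\nu(F(0))$.
\end{lemma}

\begin{proof}
For $x,y\in p\bbz_p$ we have $F(x)-F(y)\in(x-y)(F'(0)+p\bbz_p)$. So $x\mapsto x-F(x)/F'(0)$ is a contraction of $p\bbz_p$, and its fixed point $x_0$ is a zero of $F$. Now take $y=x_0$.
\end{proof}

\section{A character formula in weight two}\label{keysec}

In this section $e\gs4$, and $b$ is an integer with $3\ls b\ls e-1$. We define partitions of $2e$ by
\[\alpha_i=(2e+1-i,1^{i-1})\quad(1\ls i\ls e),\qquad\beta_i=(e,e+2-i,1^{i-2})\quad(2\ls i\ls e).\]
The formula we shall need is the following.

\begin{propn}\label{formula}
In the Grothendieck group of $\mathcal{H}_{2e}$,
\[(-1)^b[D^{\beta_b}]=2[S^{\alpha_1}]+\sum_{i=2}^b(-1)^i\big([S^{\beta_i}]-[S^{\alpha_i}]\big).\]
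\end{propn}

Let $\Pi$ be the set of partitions of $2e$ which have empty $e$-core, at most $b$ non-zero parts, and first part at least $e$. These partitions are $e$-regular. Any partition of $2e$ with empty $e$-core which dominates an element of $\Pi$ also lies in $\Pi$.

We can list the elements of $\Pi$ using (\ref{ai}). If $a_i(\la)=2$, then $\la=\alpha_i$. If $a_{i'}(\la)=a_i(\la)=1$ with $i'<i$, then $\la_1=e+1-i'$; so $\la\in\Pi$ only when $i'=1$, and then $\la=\beta_i$. Thus
\[\Pi=\{\alpha_1,\dots,\alpha_b,\beta_2,\dots,\beta_b\}.\]

\begin{lemma}\label{columns}
For $\la,\mu\in\Pi$, we have $d_{\la\mu}=1$ in the following cases, and $d_{\la\mu}=0$ in all others:
\begin{itemize}
\item $\mu=\alpha_1$ and $\la\in\{\alpha_1,\alpha_2,\beta_3\}$;
\item $\mu=\alpha_i$ with $i\gs2$, and $\la\in\{\alpha_i,\alpha_{i+1},\beta_i,\beta_{i+1}\}$;
\item $\mu=\beta_i$ and $\la\in\{\beta_i,\beta_{i+1}\}$.
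\end{itemize}
\end{lemma}

\begin{proof}
Take $1\ls i\ls b$, and consider the block of weight $1$ with core $(e-i,1^{i-1})$. Its most dominant partition is $\sigma=(2e-i,1^{i-1})$, and the next is
\[\tau=\begin{cases}(e-1,e-1,1)&(i=1)\\(e,e+1-i,1^{i-2})&(i\gs2).\end{cases}\]
So $G(\sigma)=\kt\sigma+v\kt\tau$. Neither $\sigma$ nor $\tau$ has a removable node of residue $-i$, and each has exactly two addable nodes of this residue. For $\sigma$ these lie in rows $1$ and $i+1$. For $\tau$ they lie in rows $1$ and $3$ if $i=1$, and in rows $2$ and $i+1$ if $i\gs2$. Hence
\[f_{-i}G(\sigma)=\begin{cases}
\kt{\alpha_1}+v\kt{\alpha_2}+v\kt{\beta_3}+v^2\kt{(e-1,e-1,2)}&(i=1)\\
\kt{\alpha_i}+v\kt{\alpha_{i+1}}+v\kt{\beta_i}+v^2\kt{\beta_{i+1}}&(i\gs2),
\end{cases}\]
and Lemma \ref{induce} deals with $\mu=\alpha_i$.

If $\mu=\beta_i$, then $\mu$ dominates no $\alpha_j$. Deleting the first parts of $\beta_2,\beta_3,\dots$ gives the hook partitions $(e),(e-1,1),\dots$, which are consecutive partitions in a block of weight $1$. So Theorem \ref{removal}(1) applies.
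\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
All the composition factors of the Specht modules on the right-hand side are labelled by elements of $\Pi$, so we can find their multiplicities from Lemma \ref{columns}. The multiplicity of $D^{\alpha_1}$ is $2-1-1=0$. For $i\gs2$ the coefficients of $[S^{\alpha_j}]$ and $[S^{\beta_j}]$ cancel for $j=i$ and for $j=i+1$, so $D^{\alpha_i}$ has multiplicity $0$. The multiplicity of $D^{\beta_i}$ is $(-1)^i+(-1)^{i+1}=0$ if $i<b$, and $(-1)^b$ if $i=b$.
\end{proof}

Next we record the degrees of the terms in this formula.

\begin{lemma}\label{degrees}
Put $z=q^e$. Then
\begin{align*}
g_{\alpha_i}(q)&=\prod_{t=1}^{i-1}\frac{z^2-q^t}{q^t-1},\\
g_{\beta_i}(q)&=z(1+z)\,\frac{1-q^{i-1}}{1-zq^{i-1}}\,\prod_{t=1}^{e-1}\frac{1-zq^t}{1-q^t}\,\prod_{t=1}^{i-2}\frac{z-q^t}{q^t-1}.
\end{align*}
If $e=p$, then $g_{\alpha_i}\equiv(-1)^{i-1}$ and $g_{\beta_i}\equiv2(-1)^i$ modulo $p$.
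\end{lemma}

\begin{proof}
The first formula is immediate from (\ref{hook}). The hook lengths of $\beta_i$ are
\begin{itemize}
\item in the first row, $e+i-1$ and the integers $1,\dots,e$ other than $i-1$;
\item in the second row, $e$ and $1,\dots,e+1-i$;
\item in the remaining rows, $1,\dots,i-2$.
\end{itemize}
The power of $q$ in (\ref{hook}) is $zq^{\binom{i-1}2}$, and the second formula follows on cancelling. At $q=1$ we obtain
\[g_{\alpha_i}=\binom{2e-1}{i-1},\qquad g_{\beta_i}=\frac{2(i-1)}{e+i-1}\binom{2e-1}{e-1}\binom{e-1}{i-2},\]
which give the congruences.
\end{proof}

For $p\gs7$ we shall always take $b$ to be whichever of $(p+1)/3$ and $(2p+1)/3$ is an integer. Then
\begin{equation}\label{bchoice}
3\ls b\ls p-2\qquad\text{and}\qquad\nu(3b-1)=1.
\end{equation}

\section{Symmetric groups}\label{symsec}

In this section we work with $\bbf\sss_n$, so that $e=p$. Our main result is as follows.

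\begin{thm}\label{main}
Let $w$ equal $6$, $5$ or $3$ if $p=2$, $3$ or $5$ respectively, and let $w=2$ if $p\gs7$. Suppose $h\gs1$, with $h\gs3$ if $p=2$. Then there are infinitely many $n$ for which $\bbf\sss_n$ has a simple module of height $h$ in a block of weight $w$.
\end{thm}

Taking $h=\nu((wp)!)+c$, we deduce the following.

\begin{cory}
For every prime $p$ and every integer $c\gs0$, there are infinitely many $n$ for which $\bbf\sss_n$ has a simple module $D$ with $\nu(\dim D)=\nu(n!)+c$.
\end{cory}

\subsection{Adding a core}

Suppose $1\ls b<j\ls p$ and $w\gs1$, and let $\mu$ be a partition of $wp$ with empty $p$-core and at most $b$ non-zero parts. Every partition dominating $\mu$ has at most $b$ non-zero parts, and so is $p$-regular. By unitriangularity we can therefore write
\begin{equation}\label{clam}
[D^\mu]=\sum_\la c_\la[S^\la]
\end{equation}
with $c_\la\in\bbz$, summing over the partitions $\la\dom\mu$ with empty $p$-core. For $k\gs1$, define
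\[\kappa=\kappa(j,k)=\big(k^{j-1},(k-1)^{p-1},(k-2)^{p-1},\dots,1^{p-1}\big).\]
If we subtract $k$ from each element of the beta-set of $\kappa$, we obtain the set of all negative integers other than $-j,-j-p,\dots,-j-(k-1)p$. So $\kappa$ is a $p$-core. By (\ref{ai}), for each $\la$ in (\ref{clam}) the partition $\kappa+\la$ has core $\kappa$ and weight $w$.

\begin{lemma}\label{transfer}
The partition $\kappa+\mu$ is $p$-regular, and $[D^{\kappa+\mu}]=\sum_\la c_\la[S^{\kappa+\la}]$.
\end{lemma}

\begin{proof}
Suppose $\pi$ is a partition with at most $b$ non-zero parts. If $p$ consecutive parts of $\kappa+\pi$ are equal, then the corresponding parts of $\kappa$ are equal, and so are those of $\pi$. Since $\kappa$ and $\pi$ are $p$-regular, these parts are zero. So $\kappa+\pi$ is $p$-regular.

Now let $D^\xi$ be a composition factor of $S^{\kappa+\la}$. Then $\xi$ contains $\kappa$, and since $\xi\dom\kappa+\la$, all $wp$ nodes of $\xi$ outside $\kappa$ lie in the first $b$ rows. Because $\kappa_1=\dots=\kappa_b=k$, we have $\xi=\kappa+\pi$ for a partition $\pi$ as above. Theorem \ref{removal}(2) gives $d_{\kappa+\la,\kappa+\pi}=d_{\la\pi}$ for every such $\pi$, and the lemma follows from (\ref{clam}).
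\end{proof}

We define
\[F_j(x)=\sum_\la c_\la g_\la\prod_{i=1}^b\ \prod_{s=0}^{a_i(\la)-1}\frac{j-i+sp}{j-i+sp+x}.\]
Since $0<j-i<p$, this rational function lies in $\bbz_p[[x]]$.

\begin{lemma}\label{height}
The height of $D^{\kappa+\mu}$ is $\nu(F_j(kp))$.
\end{lemma}

\begin{proof}
Consider the hook lengths of $\kappa+\la$. Those to the right of column $k$ are the hook lengths of $\la$, and those below row $b$ are the same as in $\kappa$. For $r\ls b$ and $0\ls t<k$, the node $(r,k-t)$ has hook length $j-r+tp$ in $\kappa$, and $\la_r+j-r+tp$ in $\kappa+\la$. Using (\ref{ai}) and cancelling, we get
\[\frac{H(\kappa+\la)}{H(\kappa)H(\la)}=\prod_{i=1}^b\prod_{t=0}^{k-1}\frac{j-i+(t+a_i(\la))p}{j-i+tp}=\prod_{i=1}^b\ \prod_{s=0}^{a_i(\la)-1}\frac{j-i+sp+kp}{j-i+sp}.\]
So if $n=|\kappa|+wp$, Lemma \ref{transfer} yields
\[\dim D^{\kappa+\mu}=\frac{n!}{H(\kappa)\,(wp)!}\,F_j(kp).\]
Now $H(\kappa)$ is prime to $p$, and the block has defect $\nu((wp)!)$.
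\end{proof}

\begin{propn}\label{criterion}
Suppose that $p$ divides $\dim D^\mu$, and that
\[\Delta_j=\sum_\la c_\la g_\la\sum_{i=1}^b\frac{a_i(\la)}{j-i}\]
is a $p$-adic unit. Then for each $h\gs1$ there are infinitely many $k$ such that $D^{\kappa(j,k)+\mu}$ has height $h$.
\end{propn}

\begin{proof}
We have $F_j(0)=\dim D^\mu$ and $F_j'(0)\equiv-\Delta_j\pmod p$. By Lemmas \ref{hensel} and \ref{height} there is $x_0\in p\bbz_p$ such that the height of $D^{\kappa(j,k)+\mu}$ is $\nu(kp-x_0)$ for all $k$. This equals $h$ for all $k$ in a suitable residue class modulo $p^h$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For odd $p$ it suffices to find $\mu$ and $j$ satisfying the hypotheses of Proposition \ref{criterion}. Congruences below are modulo $p$.

\paragraph{The case $p\gs7$.}
Take $b$ as in (\ref{bchoice}), and $\mu=\beta_b$. By Proposition \ref{formula} and Lemma \ref{degrees}, the number $(-1)^bc_\la g_\la$ is congruent to $2$ when $\la=\alpha_1$, to $1$ when $\la=\alpha_i$ with $2\ls i\ls b$, and to $2$ when $\la=\beta_i$ with $2\ls i\ls b$. Hence
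\[(-1)^b\dim D^\mu\equiv2+3(b-1)=3b-1\equiv0.\]
Recall that $a_i(\alpha_i)=2$ and $a_1(\beta_i)=a_i(\beta_i)=1$, with the other values being zero. So for $b<j\ls p$ we have
\[(-1)^b\Delta_j\equiv\frac{2b+2}{j-1}+4\sum_{i=2}^b\frac1{j-i}.\]
Both $j=p-1$ and $j=p$ are allowed, and since $b\equiv\frac13$,
\[(-1)^b(\Delta_{p-1}-\Delta_p)\equiv(b+1)+2-\frac4{b+1}\equiv\frac43+2-3=\frac13.\]
Therefore at least one of $\Delta_{p-1}$ and $\Delta_p$ is a unit.

\paragraph{The cases $p=5$ and $p=3$.}
We take $b=2$, $j=p$ and $wp=15$. Since $a_1(\la)+a_2(\la)=w$, we have
\[\Delta_p\equiv-w\dim D^\mu+\tfrac12\sum_\la c_\la g_\la a_2(\la).\]
So we need $p$ to divide $\dim D^\mu$ but not $\sum_\la c_\la g_\la a_2(\la)$. We abbreviate $[S^{(15-m,m)}]$ and $[D^{(15-m,m)}]$ to $S_m$ and $D_m$.

For $p=5$, Theorem \ref{twopart} gives $S_0=D_0$, $S_1=D_1+D_0$ and $S_5=D_5+D_1$. Take $\mu=(10,5)$. Then
\[D_5=S_5-S_1+S_0,\qquad\dim D^\mu=1638-14+1=1625\equiv0.\]
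The values of $a_2$ on the three terms are $1,3,0$, and $1638-42=1596\not\equiv0$.

For $p=3$, Theorem \ref{twopart} gives
\[S_1=D_1+D_0,\quad S_3=D_3+D_1,\quad S_4=D_4+D_3+D_1,\quad S_6=D_6+D_4+D_1+D_0.\]
Take $\mu=(9,6)$. Then
\[D_6=S_6-S_4+S_3-S_1,\qquad\dim D^\mu=2002-910+350-14=1428\equiv0.\]
The values of $a_2$ on the four terms are $2,4,1,5$, and $4004-3640+350-70=644\not\equiv0$.

\paragraph{The case $p=2$.}
Here we make a direct calculation. Let $\kappa=(k,k-1,\dots,1)$ with $k\gs1$. The partitions $\kappa+(12)$ and $\kappa+(10,2)$ have $2$-core $\kappa$ and weight $6$. As in the proof of Lemma \ref{transfer}, the label of any composition factor of either Specht module contains $\kappa$ and agrees with $\kappa$ below the second row. So Theorem \ref{removal}(2), with $k-1$ columns removed, reduces the decomposition of these modules to that of $S^{(13)}$ and $S^{(11,2)}$. Theorem \ref{twopart} gives $[S^{(11,2)}]=[D^{(11,2)}]+[S^{(13)}]$, and hence
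\[[D^{\kappa+(10,2)}]=[S^{\kappa+(10,2)}]-[S^{\kappa+(12)}].\]
Put $y=2k+1$ and $Y=y(y+2)(y+4)(y+6)(y+8)$. Only the hook lengths in the first two rows differ from those of $\kappa$, and we find that
\[H(\kappa+(12))=2^6\,6!\,Y(y+10)H(\kappa),\qquad H(\kappa+(10,2))=\tfrac15\,2^6\,6!\,Y(y-2)H(\kappa).\]
Since $5(y+10)-(y-2)=8(k+7)$, we obtain, with $n=|\kappa|+12$,
\[\dim D^{\kappa+(10,2)}=\frac{n!}{2^6\,6!}\cdot\frac{8(k+7)}{H(\kappa)\,Y(y-2)(y+10)}.\]
The denominator of the second fraction is odd, and the defect of the block is $\nu(12!)=\nu(2^6\,6!)$. So the height is $3+\nu(k+7)$, which takes every value $h\gs3$ infinitely often. This completes the proof of Theorem \ref{main}.\qed

\section{Principal blocks of defect two}\label{pslsec}

Proposition \ref{formula} can also be used with the core fixed and the Hecke parameter varying. This gives the following.

\begin{thm}\label{psl}
Suppose $p\gs7$ and $h\gs2$. Then there are infinitely many primes $q$ such that $\PSL_{2p-2}(q)$ has Sylow $p$-subgroup $C_p\times C_p$ and has a simple module of height $h$ in its principal $p$-block.
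\end{thm}

We recall what we need about $\GL_n(q)$, for $q$ of multiplicative order $e\gs2$ modulo $p$; see \cite{dj,fs,j10}. There is a unipotent character $\chi_\la$ of degree $g_\la(q)$ for each partition $\la$ of $n$, with $\chi_{(n)}$ the trivial character. Two of these lie in the same $p$-block if and only if their labels have the same $e$-core. The Brauer constituents of unipotent characters are characters $\varphi_\mu$ indexed by all partitions $\mu$ of $n$, and $\varphi_\mu$ occurs in $\chi_\la$ only if $\mu\dom\la$ and $\la,\mu$ have the same $e$-core. When $\mu$ is $e$-regular, the multiplicity is the decomposition number $d_{\la\mu}$ of the Hecke algebra over $\bbf$ with parameter $q$.

\begin{proof}[Proof of Theorem \ref{psl}]
Set $e=p-1$, and take $b$ as in (\ref{bchoice}), so that $3\ls b\ls e-1$. Suppose $q$ is a prime of order $e$ modulo $p$. Every partition in $\Pi$ is $e$-regular, so the proof of Proposition \ref{formula} applies to $\GL_{2e}(q)$. It shows that $(-1)^b\varphi_{\beta_b}(1)=P(q)$, where
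\[P(q)=2+\sum_{i=2}^b(-1)^i\big(g_{\beta_i}(q)-g_{\alpha_i}(q)\big).\]

Let $\zeta\in\bbz_p$ be a primitive $e$th root of unity. We substitute $q=\zeta(1+x)$ and expand in $\bbz_p[[x]]$ modulo $x^2$. Then $z=q^e\equiv1+ex$. For $1\ls t\ls e-1$ put $u_t=(1-\zeta^t)^{-1}\in\bbz_p$, and put $U_m=u_1+\dots+u_m$. We have $z(1+z)\equiv2+3ex$, and
\[\frac{z^2-q^t}{1-q^t}\equiv1+2exu_t,\qquad\frac{z-q^t}{1-q^t}\equiv1+exu_t,\qquad\frac{1-zq^t}{1-q^t}\equiv1+ex(1-u_t).\]
Since $u_t+u_{e-t}=1$, we also have $U_{e-1}=(e-1)/2$. So Lemma \ref{degrees} gives
\[(-1)^{i-1}g_{\alpha_i}(q)\equiv1+2exU_{i-1},\qquad(-1)^ig_{\beta_i}(q)\equiv2+ex(e+2U_{i-1}).\]
Summing, we get
\[P(\zeta(1+x))\equiv3b-1+e\,\Gamma(\zeta)\,x,\qquad\text{where }\Gamma(\zeta)=(b-1)e+4\sum_{m=1}^{b-1}U_m.\]

Replacing $\zeta$ by $\zeta^{-1}$ replaces $U_m$ by $m-U_m$. Hence
\[\Gamma(\zeta)+\Gamma(\zeta^{-1})=2(b-1)(e+b),\]
which is congruent to $2(b-1)^2$ modulo $p$ and so is a unit. We may therefore choose $\zeta$ so that $\Gamma(\zeta)$ is a unit. By Lemma \ref{hensel} and (\ref{bchoice}), there is $x_0\in\bbz_p$ with $\nu(x_0)=1$ such that
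\[\nu\big(P(\zeta(1+x))\big)=\nu(x-x_0)\qquad\text{for all }x\in p\bbz_p.\]

By Dirichlet's theorem there are infinitely many primes $q$ congruent to $\zeta(1+x_0+p^h)$ modulo $p^{h+1}$. Take such a prime, and write $q=\zeta(1+x)$. Then $q$ has order $e$ modulo $p$, and $\nu(\varphi_{\beta_b}(1))=h$. Moreover $\nu(x)=1$, because $h\gs2$, and so $\nu(q^e-1)=\nu(q^{2e}-1)=1$. Thus a Sylow $p$-subgroup of $\GL_{2e}(q)$ has order $p^2$; it may be taken inside $\GL_e(q)\times\GL_e(q)$, so it is isomorphic to $C_p\times C_p$. Since $p\nmid q-1$, the same is true of $\PSL_{2e}(q)$.

Finally, let $\theta$ be an irreducible constituent of the restriction of $\varphi_{\beta_b}$ to $\SL_{2e}(q)$. The quotient $\GL_{2e}(q)/\SL_{2e}(q)$ is cyclic of order $q-1$, so by Clifford theory $\varphi_{\beta_b}(1)/\theta(1)$ divides $q-1$. Hence $\nu(\theta(1))=h$. As $\beta_b$ has empty $e$-core, $\varphi_{\beta_b}$ lies in the principal block, and therefore so does $\theta$. The centre of $\SL_{2e}(q)$ is a $p'$-group, so $\theta$ is a Brauer character in the principal block of $\PSL_{2e}(q)$, and its height is $h$.
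\end{proof}

\section{Examples and further remarks}\label{egsec}

\subsection{Examples}

\begin{itemize}
\item Take $p=7$, so that $b=5$ and $\beta_5=(7,4,1^3)$. Proposition \ref{formula} gives $\dim D^{\beta_5}=13167=7\cdot1881$. Here $F_7'(0)\equiv2\pmod7$, so $F_7(7k)\equiv7(5+2k)\pmod{49}$, and the height is at least $2$ exactly when $k\equiv1\pmod7$. For $k=1$ we get the $\bbf\sss_{20}$-module $D^{(8,5,2^3,1)}$, of dimension
\[40840765=7^2\cdot833485.\]
This has the same $7$-part as $20!$, although the module is not projective.
\item Take $p=5$ and $\mu=(10,5)$. Then $F_5(0)=5^3\cdot13$ and $F_5'(0)\equiv2\pmod5$, so $5^4$ divides $F_5(125)$. Hence $D^{\kappa(5,25)+(10,5)}$ has height at least $4$, in a block of $\bbf\sss_{1315}$ of defect $3$.
\item Take $p=2$ and $k=249$. Then $D^{\kappa+(10,2)}$ has height $11$, in a block of $\bbf\sss_{31137}$ of defect $10$.
\end{itemize}

\subsection{Alternating groups and Morita equivalence}

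The restriction of a simple $\bbf\sss_n$-module to the alternating group is either simple or the sum of two simple modules of equal dimension. So heights are also unbounded in blocks of alternating groups of bounded defect, for every $p$.

Scopes \cite{scopes} showed that the blocks of symmetric groups of a given weight fall into finitely many Morita equivalence classes. Theorem \ref{main} therefore implies that, for every $p$, heights of simple modules are unbounded even within a single Morita equivalence class of blocks.

\subsection{The smallest weight}

A block of weight at most $1$ has cyclic defect group, so the weight in Theorem \ref{main} is as small as possible when $p\gs7$. For $p\ls5$ we make no claim that the weights $6$, $5$ and $3$ are minimal. Nor have we decided, for these three primes, whether heights are bounded in principal blocks of defect two.

\appendix

\section{Index of notation}\label{app}

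\begin{tabular}{ll}
$\nu$&the $p$-adic valuation\\
$\dom$&the dominance order\\
$a_i(\la)$&the integers defined by (\ref{ai})\\
$H(\la)$&the product of the hook lengths of $\la$\\
$g_\la(q)$, $g_\la$&the polynomial (\ref{hook}), and its value at $q=1$\\
$S^\la$, $D^\mu$, $d_{\la\mu}$&Specht module, simple module, decomposition number\\
$f_i$, $G(\mu)$&operator on the Fock space, canonical basis vector\\
$\alpha_i$, $\beta_i$&$(2e+1-i,1^{i-1})$ and $(e,e+2-i,1^{i-2})$\\
$\Pi$&$\{\alpha_1,\dots,\alpha_b,\beta_2,\dots,\beta_b\}$\\
$c_\la$&the coefficient of $[S^\la]$ in $[D^\mu]$\\
$\kappa(j,k)$&the $p$-core $(k^{j-1},(k-1)^{p-1},\dots,1^{p-1})$\\
$F_j$, $\Delta_j$&the function in Lemma \ref{height}, the sum in Proposition \ref{criterion}\\
$\chi_\la$, $\varphi_\mu$&unipotent ordinary and Brauer characters of $\GL_n(q)$
\end{tabular}

\end{document}
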